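\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,url}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lift}[equation]{Genus Character Lifting Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{quest}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\spec}{Spec}
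\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sqf}{sf}

\title{Beyond the principal genus: elliptic curves and ideal classes of large order in real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\textit{Keywords:} ideal class pairing, real quadratic field, Genus Theory, $2$-descent, quadratic twist}

{\small\textit{MSC classes:} 11G05, 11R29 (Primary); 11R11, 11R34 (Secondary)}

\paragraph{Abstract} Soleng showed that a rational point of infinite order on an elliptic curve over $\Q$ specializes to ideal classes of unbounded order in imaginary quadratic fields. We prove the same statement in real quadratic fields, for every curve which has a rational point of order $2$ or a positive quadratic twist of root number $-1$. This includes all curves with non-integral $j$-invariant. The main step is a theorem which lifts prescribed genus characters to class group characters of order $2^k$ while leaving a $2$-Selmer group unchanged. Its proof combines Ramsey's Theorem with a $2$-adic fixed point argument. The quadratic points are then supplied by the recent $2$-converse theorem.

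\section{Introduction}

Since Gauss, two elementary tools have been available to show that an integral binary quadratic form is not principal. The first is reduction theory: a positive definite form of discriminant $\Delta$ which primitively represents an integer $a$ with $1<a<|\Delta|/4$ is never principal. The second is Genus Theory, which works for both signs of $\Delta$ but does not detect squares. This paper deals with a problem in which the discriminants are positive and the classes are squares.

Let $f\in\Z[X]$ be a square-free monic cubic, and let $E$ be the elliptic curve $Y^2=f(X)$, with origin $O$. Let $\mathcal W=\spec\big(\Z[X,Y]/\langle Y^2-f(X)\rangle\big)$, and let $\overline{\mathcal W}$ be the projective model obtained by adding the section at infinity. The group $\pic(\mathcal W)\simeq\pic^0(\overline{\mathcal W})$ embeds in $E(\Q)$ with finite index \cite[\S2.1]{Gil}. If $x\in\Q$ and $f(x)$ is not a square, the point $P_x=(x,\sqrt{f(x)})$ extends to a point of $\overline{\mathcal W}$ over the ring of integers of $\Q(\sqrt{f(x)})$. Pulling back $I\in\pic(\mathcal W)$ along it gives the \emph{specialization}
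$$I_x\in\cl\big(\Q(\sqrt{f(x)})\big).$$
When $x$ is an integer, this amounts to substituting $x$ for $X$ in an ideal representing $I$.

Agboola and Pappas asked whether a non-trivial line bundle on an arithmetic variety always has a non-trivial specialization \cite{AP}. Dallaporta asked whether such specializations can be found in real quadratic fields \cite[\S1]{Dal}. Applied to all the powers of one class, and with rational values of $x$ allowed, his question takes the following form.

\begin{quest}\label{quest}
Let $I\in\pic(\mathcal W)$ have infinite order. Is the order of $I_x$ unbounded when $x$ runs through the rational numbers such that $\Q(\sqrt{f(x)})$ is a real quadratic field?
\end{quest}

The closest earlier results are these:
\begin{itemize}
\item in imaginary quadratic fields, Soleng proved that the order is unbounded \cite[Theorem~4.1]{Sol}. Gillibert extended this to a class of hyperelliptic curves \cite[Theorems~1.2 and~1.3]{Gil}, and quantitative versions appear in \cite{GO,Blum}. All of them use the reduction theory of definite forms;
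\item for classes of finite order, Gillibert and Levin obtained non-trivial specializations by Kummer Theory, again in imaginary quadratic fields \cite[Corollary~3.8]{GL};
\item for both signs, Dallaporta identified Genus Theory with $2$-descent. He deduced that a class which is not a square on the generic fibre has a non-trivial specialization in the order $\Z[\sqrt{f(n)}]$ for almost all integers $n$ \cite{Dal}. His result holds in any genus and over number fields, but it says nothing about squares, so it cannot produce an order larger than $2$.
\end{itemize}

Write $E^{(d)}$ for the twist $dY^2=f(X)$, and $w$ for the root number. Our main result is the following.

\begin{theo}\label{main}
Assume that $E$ has a rational point of order $2$, or that $w(E^{(d)})=-1$ for some integer $d\geq1$. Then Question~\ref{quest} has a positive answer for every $I$ of infinite order. The assumption holds whenever $j(E)\notin\Z$.
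\end{theo}

It follows from two more precise statements. Let $S$ be a finite set of places of $\Q$ containing $\infty$ and the primes dividing $2\disc(f)$, and let $\cl_S(F)$ be the class group of the ring of $S$-integers of a number field $F$. For $P\in E(F)$ and $Q\in E(\Q)$, let $\langle P,Q\rangle_S\in\cl_S(F)$ be the pull-back along $P$ of the line bundle $\cO((Q)-(O))$ on the smooth model of $E$ outside $S$. This is the class group pairing of Mazur and Tate \cite{MT}, and it is a homomorphism in $Q$. When $f$ is irreducible, the whole Mordell--Weil group specializes faithfully modulo any power of $2$.

\begin{theo}\label{irred}
Assume that $f$ is irreducible and that $E(\Q)$ has rank $r\geq1$. Let $d$ be a nonzero integer with $w(E^{(d)})=-1$, and let $k\geq1$. As $Z\to\infty$, there are $\gg Z/\log Z$ square-free integers $D$ with $|D|\leq Z$ and the following properties:
\begin{enumerate}[label=(\roman*)]
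\item $D/d$ is a square at every place of $S$, so that $D$ has the sign of $d$;
\item there is $x\in\Q$ with $f(x)\in D\Q^{\times2}$ such that $Q\mapsto\langle P_x,Q\rangle_S$ induces a split injection
$$E(\Q)/2^kE(\Q)\simeq(\Z/2^k\Z)^r\longrightarrow\cl_S\big(\Q(\sqrt D)\big)\otimes\Z/2^k\Z .$$
\end{enumerate}
\end{theo}

When $f$ is reducible, one can specialize at integers, as in \cite{Dal}.

\begin{theo}\label{red}
Assume that $f$ is reducible. There are a quadratic polynomial $n(t)\in\Z[t]$ and a set $\mathcal T$ of positive integers, of positive lower density, such that $\Q(\sqrt{f(n(t))})$ is real quadratic for $t\in\mathcal T$ and the following holds. For every $I\in\pic(\mathcal W)$ of infinite order, the order of $I_{n(t)}$ tends to infinity with $t\in\mathcal T$.
\end{theo}

Let us outline the proof of Theorem~\ref{irred}. The genus of $\langle P,Q\rangle_S$ can be read from the image of $P$ in the $2$-Selmer group of $E^{(D)}$ (Section~\ref{secgenus}). If a genus character is non-trivial on a class and lifts to a character of order $2^k$, then that class has order at least $2^k$. In Section~\ref{seclift}, we make given genus characters lift, by multiplying $D$ by primes which do not affect the Selmer group. In Section~\ref{secspec}, we arrange that this Selmer group is generated by a single prescribed class.

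Varying $D$ in a product set of primes, and controlling the variation by Frobenius elements, is an idea of Smith \cite{Smi17,Smi22}, developed further by Koymans and Pagano \cite{KP}. The interpolation of twists over group rings also appears in \cite{KN,OAIa}. Smith's method requires iterated commutators whose length grows with $k$. Here simple commutators suffice for every $k$, because the higher levels are absorbed by a fixed point argument (Lemma~\ref{fixed}).

We use two recent preprints, each at one place. The $2$-converse theorem \cite{OAIa} turns the Selmer class into a rational point; finiteness of the Tate--Shafarevich groups of the twists would serve equally well. The theorem on square-free values of quartics \cite{OAIb} is needed in Theorem~\ref{red} only for the curves $Y^2=X^3+BX$. Section~\ref{seclift} depends on neither.

Question~\ref{quest} remains open for curves without rational $2$-torsion all of whose positive twists have root number $+1$. We also do not obtain integral values of $x$ when $f$ is irreducible, and we do not treat curves of higher genus.

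\paragraph{Notations.} For $c\in\Q^\times$, we write $\chi_c$ for the character of $\Gal(\overline\Q/\Q)$ attached to $\Q(\sqrt c)$. For an odd prime $p$, we set $p^*=(-1)^{(p-1)/2}p$. The Hilbert symbol at a place $v$ is $(\cdot,\cdot)_v$, the $p$-adic valuation is $\nu_p$, and $\sqf(n)$ is the positive square-free part of $n$. The abscissa of $Q\neq O$ is $x_Q$. Commutators are $[g,h]=ghg^{-1}h^{-1}$. Maps between profinite groups are continuous.

\section{Genus characters of specialized ideal classes}\label{secgenus}

This Section recasts the link between Genus Theory and $2$-descent from \cite{Dal}, for maximal orders and rational abscissae.

Let $D\neq1$ be square-free and let $F=\Q(\sqrt D)$. Let $a$ be a divisor of $D$ which is prime to $S$ and is a square at every place of $S$. Then $F(\sqrt a)/F$ is unramified and split above $S$. So $\chi_a$ defines a character of $\cl_S(F)$, which we call a \emph{genus character}.

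\begin{prop}\label{genus}
Let $x\in\Q$ satisfy $f(x)\in D\Q^{\times2}$, and let $Q\in E(\Q)\setminus\{O\}$. Then
$$\chi_a\big(\langle P_x,Q\rangle_S\big)=\prod_{p\mid a}(D,x_Q-x)_p .$$
\end{prop}

\begin{proof}
Put $z=x_Q-x$, which is nonzero since $D\neq1$. Let $\mathfrak a$ be the fractional ideal of the $S$-integers of $F$ obtained by pulling back the divisor $(Q)-(O)$. The conjugate of $P_x$ is $-P_x$, so the conjugate of $\mathfrak a$ is the pull-back of $(-Q)-(O)$. Hence the norm of $\mathfrak a$ is generated by $z$.

Choose an id\`ele $\alpha$ representing $\mathfrak a$. The id\`ele $u=N_{F/\Q}(\alpha)/z$ is a unit outside $S$. By class field theory and the product formula, $\chi_a(\mathfrak a)=\prod_v(a,u_v)_v$. Only the primes $p\mid a$ contribute. For them $(a,u_p)_p=(D,u_p)_p=(D,z)_p$, because $u_p$ is a unit and $zu_p$ is a local norm.
\end{proof}

Suppose now that $f$ is irreducible, and let $L=\Q(\theta)$ with $f(\theta)=0$. We identify $H^1(\Q,E[2])$ with the kernel of the norm $L^\times/L^{\times2}\to\Q^\times/\Q^{\times2}$. On every twist $E^{(D)}$, the $2$-descent map sends a point of abscissa $x$ to
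$$\lambda(x):=f(x)(x-\theta)L^{\times2},$$
and it is injective on $E^{(D)}(\Q)/2E^{(D)}(\Q)$; see \cite{Sch}.

\begin{lem}\label{local}
Let $x\in\Q$, let $Q\in E(\Q)\setminus\{O\}$, and let $p\notin S$ be such that $\nu_p(f(x))$ is odd.
\begin{enumerate}[label=(\roman*)]
\item If $\nu_p(x)<0$, then $\lambda(x)$ has even valuation at every prime above $p$, and $(f(x),x_Q-x)_p=1$.
\item Otherwise $x$ reduces to a root $\rho$ of $f$ modulo $p$, and $\langle p,\theta-\rho\rangle$ is the only prime above $p$ at which $\lambda(x)$ has even valuation. If $x_Q-\rho$ is a $p$-adic unit, then $(f(x),x_Q-x)_p=\leg{x_Q-\rho}{p}$.
\end{enumerate}
In particular, $\lambda(x)$ determines which case occurs, and it determines $\rho$ in the second case.
\end{lem}

\begin{proof}
The assertions on valuations hold because $f$ is separable modulo $p$. In case (ii) there are at least two primes above $p$, and the value of the symbol is immediate.

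In case (i), $\nu_p(x)$ is odd and $f(x)\in x\Q_p^{\times2}$. If $\nu_p(x_Q)>\nu_p(x)$, the symbol is $(x,-x)_p=1$. If not, $\nu_p(x_Q)<0$, so $x_Q$ is a square in $\Q_p$ because $f(x_Q)$ is. Then $\nu_p(x_Q)<\nu_p(x)$ by parity, and $x_Q-x$ is a square.
\end{proof}

\section{Lifting genus characters}\label{seclift}

No elliptic curve is needed in this Section. We fix a finite set $S$ of places containing $2$ and $\infty$, a cubic field $L$ unramified outside $S$, and an integer $k\geq1$. We put $\Lambda=\Z/2^k\Z$.

\subsection{Statement and first reduction}

\begin{defi}
A prime $p\notin S$ is \emph{silent} if it is inert in $L$ and is a square at every place of $S$.
\end{defi}

The second condition means that $p$ splits completely in the field $K_S$ generated by $\sqrt{-1}$ and the square roots of the primes of $S$. In particular $p\equiv1\pmod 8$.

\begin{lem}\label{cheb}
Let $K/\Q$ be a finite Galois $2$-extension containing $K_S$, and let $g\in\Gal(K/K_S)$. The silent primes whose Frobenius in $K$ is conjugate to $g$ have positive density. In particular, there are silent primes with prescribed Legendre symbols modulo finitely many primes outside $S$.
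\end{lem}

\begin{proof}
The Galois closure $\widetilde L$ of $L$ meets $K$ in $\Q(\sqrt{\disc L})\subseteq K_S$. So $g$ extends to an automorphism of $K\widetilde L$ which has order $3$ on $\widetilde L$. Apply Chebotarev's Density Theorem.
\end{proof}

\begin{defi}\label{admissible}
Let $D_0$ be a square-free integer, let $\Sigma$ be the set of its prime factors outside $S$, and let $a_1,\dots,a_r$ be pairwise coprime products of distinct primes of $\Sigma$. We call $(D_0;a_1,\dots,a_r)$ \emph{admissible} if:
\begin{enumerate}[label=(\roman*)]
\item each $a_i$ is a square at every place of $S$, and has a prime factor $s_i\equiv3\pmod4$;
\item for each $v\in S$ there is a prime $\ell_v\in\Sigma$, not dividing $a_1\cdots a_r$, such that $v$ is the only place of $S$ at which $\ell_v^*$ is not a square.
\end{enumerate}
\end{defi}

\begin{lift}\label{lifting}
Let $(D_0;a_1,\dots,a_r)$ be admissible. As $Z\to\infty$, there are $\gg Z/\log Z$ positive integers $m\leq Z$ such that:
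\begin{enumerate}[label=(\roman*)]
\item $m$ is a product of distinct silent primes outside $\Sigma$, and is a square modulo every prime of $\Sigma$;
\item for each $i$, there are a positive divisor $m_i$ of $m$ and a homomorphism $\psi_i\colon\cl_S(\Q(\sqrt{D_0m}))\to\Lambda$ with $(-1)^{\psi_i}=\chi_{a_im_i}$.
\end{enumerate}
\end{lift}

We first remove the classical obstruction of R\'edei and Reichardt.

\begin{lem}\label{redei}
It is enough to prove Theorem~\ref{lifting} when $(a_i,-D_0)_v=1$ for all $i$ and all places $v$.
\end{lem}

\begin{proof}
Suppose that the condition holds for $a_1,\dots,a_{i-1}$. Choose distinct silent primes $e,e'\notin\Sigma$ with
$$\leg e\ell=\leg{e'}\ell=(a_i,-D_0)_\ell\quad\text{for all }\ell\in\Sigma,\qquad\leg{e'}e=\leg{a_i}e .$$
Replace $D_0$ by $D_0ee'$ and $a_i$ by $a_ie$. The new data are admissible, and the Theorem for them implies the Theorem for the old data.

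By quadratic reciprocity, $\leg{a_j}e=\leg{a_j}{e'}$ for all $j$. The symbol $(a_ie,-D_0ee')_v$ is therefore trivial for $v\neq e$, and for $v=e$ by the product formula. For $j<i$, the only new conditions are at $e$ and $e'$. They hold because
$$\leg{a_j}e=\prod_{\ell\mid a_j}(a_i,-D_0)_\ell=\leg{a_i}{a_j}=\leg{a_j}{a_i}=\prod_{\ell\mid a_i}(a_j,-D_0)_\ell=1 .$$
We conclude by induction on $i$.
\end{proof}

\subsection{A fixed point lemma}

For a finite set $U$, let $R$ be the ring of functions $\{0,1\}^U\to\Lambda$ of the form
$$\eps\longmapsto\sum_{V\subseteq U}2^{|V|}c_V\prod_{u\in V}\eps_u,\qquad c_V\in\Z .$$
It is a finite local ring with residue field $\F_2$. Its maximal ideal $\mathfrak m$ is generated by $2$ and the functions $2\eps_u$. The distinction between $\mathfrak m$ and the smaller ideal $2R$ is essential in what follows.

\begin{lem}\label{fixed}
For every $s\geq1$ there is an integer $N(s,k)$ with the following property. Let $U$ be the disjoint union of sets $U_1,\dots,U_s$ of size $N(s,k)$, and let $\varphi_1,\dots,\varphi_s\in R$. Then some $\eps\in\{0,1\}^U$ satisfies, in $\Lambda$,
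$$\sum_{u\in U_\alpha}\eps_u=\varphi_\alpha(\eps)\qquad\text{for }\alpha=1,\dots,s .$$
\end{lem}

\begin{proof}
Choose coefficients $c_{\alpha,V}\in[0,2^k)$ for $\varphi_\alpha$. Only the sets $V$ with $|V|<k$ matter. Identify $U_\gamma$ with $\{\gamma\}\times\{1,\dots,N\}$. For $j<k$, colour each set $\{n_1<\dots<n_j\}$ by the list of the coefficients $c_{\alpha,\{(\gamma_1,n_1),\dots,(\gamma_j,n_j)\}}$, for all $\alpha,\gamma_1,\dots,\gamma_j$. The number of colours depends only on $s$ and $k$. By Ramsey's Theorem, if $N$ is large there is a set of $s2^k$ integers which is homogeneous for all these colourings. Cut it into consecutive parts $H_1<\dots<H_s$ of size $2^k$.

Suppose that the support of $\eps$ consists of $y_\gamma$ elements of $\{\gamma\}\times H_\gamma$, for each $\gamma$. By homogeneity, $\varphi_\alpha(\eps)\equiv\Phi_\alpha(y)\pmod{2^k}$, where
$$\Phi_\alpha(y)=\sum_{j_1+\dots+j_s<k}c_{\alpha,j_1,\dots,j_s}\prod_{\gamma=1}^s2^{j_\gamma}\binom{y_\gamma}{j_\gamma}$$
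for some integers $c_{\alpha,j_1,\dots,j_s}$. For $j\geq1$ we have $\nu_2(j!)<j$, so $2^j\binom yj\in2\Z_2[y]$. Hence $\Phi=(\Phi_\alpha)$ is a contraction of $\Z_2^s$, and it has a fixed point. Take for $y$ its representative modulo $2^k$ in $[0,2^k)^s$.
\end{proof}

\subsection{Class group characters as crossed homomorphisms}

For a place $v$, let $G_v$ be the maximal pro-$2$ quotient of $\Gal(\overline\Q_v/\Q_v)$. We choose generators as follows:
\begin{itemize}
\item for $p$ odd, a generator $\tau_p$ of inertia and a Frobenius element $\sigma_p$, with the single relation $\sigma_p\tau_p\sigma_p^{-1}=\tau_p^p$;
\item for $v=2$, two elements $\tau_{-1},\tau_2$ of inertia, dual to $\chi_{-1},\chi_2$, and a Frobenius element $\sigma_2$;
\item for $v=\infty$, the complex conjugation $\sigma_\infty$.
\end{itemize}

Let $T\supseteq S$ be finite, and let $G_T$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $T$. A choice of embedding $\overline\Q\to\overline\Q_v$ gives a map $G_v\to G_T$. Let $\cG_T$ consist of $-1$ and the primes of $T$, and put $(-1)^*=-1$ and $2^*=2$. The characters $\chi_{g^*}$, for $g\in\cG_T$, form a basis of $\Hom(G_T,\pm1)$ which is dual to the $\tau_g$.

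Let $\cF_T$ be the free pro-$2$ group on symbols $\tau_g$, for $g\in\cG_T$. The natural map $\pi\colon\cF_T\to G_T$ is surjective, and it identifies the quadratic characters of the two groups. We write $\tilde\sigma_v\in\cF_T$ for a lift of the image of $\sigma_v$ in $G_T$.

If $T\subseteq T'$, then $\cF_T$ and $G_T$ are obtained from $\cF_{T'}$ and $G_{T'}$ by killing the new generators. Consequently
\begin{equation}\label{fibre}
\cF_{T'}\longrightarrow\cF_T\times_{G_T}G_{T'}\quad\text{is surjective.}
\end{equation}

Given $\chi\colon\cF_T\to\{\pm1\}$, a \emph{$\chi$-cocycle} is a map $\psi\colon\cF_T\to\Lambda$ with $\psi(\sigma\sigma')=\psi(\sigma)+\chi(\sigma)\psi(\sigma')$. Its values on the generators can be chosen freely, and they determine it. The next Lemma is a form of Koch's description of the relations of $G_T$ \cite{Koch}.

\begin{lem}\label{koch}
Let $D$ be a square-free integer with all its prime factors in $T$, and let $q_0\notin S$ be one of them. Let $\psi$ be a $\chi_D$-cocycle on $\cF_T$ such that:
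\begin{enumerate}[label=(\roman*)]
\item $\psi(\tau_g)=0$, unless $g$ is a prime outside $S$ dividing $D$;
\item $\psi(\tilde\sigma_v)=0$ for all $v\in S$;
\item $\psi(\tilde\sigma_p)=0$ and $\chi_D(\sigma_p)=1$ for all primes $p\mid D$ outside $S\cup\{q_0\}$.
\end{enumerate}
Then $\psi$ factors through $G_T$, and its restriction to $\Gal(\overline\Q/\Q(\sqrt D))$ defines a homomorphism $\cl_S(\Q(\sqrt D))\to\Lambda$.
\end{lem}

\begin{proof}
Let $H$ be the image of the homomorphism $\phi=(\psi,\chi_D)\colon\cF_T\to\Lambda\rtimes\{\pm1\}$. For $v\in T\setminus\{q_0\}$, there is a homomorphism $\phi_v\colon G_v\to H$ which sends $\sigma_v$ to $\phi(\tilde\sigma_v)$, and each generator $\tau_g$ of $G_v$ to $\phi(\tau_g)$. Indeed, for $v\in S$ it is $(0,\chi_D)$. For $v\notin S$, either $\phi(\tau_v)=1$, or $\phi(\tau_v)^2=\phi(\tilde\sigma_v)=1$, and the local relation holds in both cases.

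Suppose that $N=\phi(\ker\pi)$ is non-trivial. Choose a subgroup $N'$ of index $2$ in $N$ which is normal in $H$. The obstruction to lifting $\Gal(\overline\Q/\Q)\to H/N$ to the central extension $H/N'$ lies in $\mathrm{Br}(\Q)[2]$. It vanishes at $v\in T\setminus\{q_0\}$ because of $\phi_v$, and outside $T$ because the map is unramified there. By reciprocity it vanishes at $q_0$, hence globally.

So a lift exists. After twisting it by finitely many characters $\chi_{p^*}$, we may assume that it factors through $G_T$. On $\cF_T$, it differs from $\phi\bmod N'$ by a quadratic character, which also factors through $G_T$. This gives $N\subseteq N'$, a contradiction. Thus $\phi$ factors through $G_T$.

Finally, the images of the inertia groups outside $S$, and of the decomposition groups at $S$, are trivial or generated by a reflection. They meet the normal subgroup $\Lambda$ trivially. Class field theory gives the last assertion.
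\end{proof}

We need to know how a cocycle depends on $\chi$. This is given by Fox's free differential calculus. Let $\Gamma$ be the maximal elementary abelian quotient of $\cF_T$, and consider the homomorphism
$$\cF_T\longrightarrow\Lambda[\Gamma]^{\cG_T}\rtimes\Gamma,\qquad\tau_g\longmapsto(e_g,\tau_g),$$
where $(e_g)$ is the standard basis. Let $\mathcal N_T$ be its kernel, which is open. Expand the $g$-th coordinate of the image of $\sigma$ in the basis $\prod_{h\in J}(1-\tau_h)$, $J\subseteq\cG_T$, of $\Lambda[\Gamma]$, and call the coefficients $c_J(\sigma,g)$. With $\supp\chi=\{h\mid\chi(\tau_h)=-1\}$, every $\chi$-cocycle satisfies
\begin{equation}\label{fox}
\psi(\sigma)=\sum_{g\in\cG_T}\psi(\tau_g)\sum_{J\subseteq\supp\chi}2^{|J|}c_J(\sigma,g),
\end{equation}
since both sides are $\chi$-cocycles which agree on the generators. We have $(-1)^{c_\emptyset(\sigma,g)}=\chi_{g^*}(\sigma)$. Moreover, if $J\cup\{g\}\subseteq\cG_T$, an element of $\cF_{T'}$ and its image in $\cF_T$ have the same coefficient $c_J(\cdot,g)$.

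\subsection{The choice of the primes}\label{secprimes}

Fix admissible data satisfying the condition of Lemma~\ref{redei}. For $\ell\in\Sigma$, choose $\sigma_\ell$ with $\chi_{D_0}(\sigma_\ell)=1$; this is possible since $\chi_{D_0}(\tau_\ell)=-1$. Then
\begin{equation}\label{kernel}
\chi_{a_i}(\sigma_v)=1\qquad\text{for all }v\in S\cup\Sigma\text{ and all }i .
\end{equation}
Indeed, for $\ell\in\Sigma$ the left side is $\leg{a_i}\ell$ if $\ell\nmid a_i$, and $\leg{D_0/a_i}\ell$ if $\ell\mid a_i$. In both cases it equals $(a_i,-D_0)_\ell$.

Let $W$ be the space of vectors $\mu\in\F_2^\Sigma$ with $\sum_{\ell\mid a_i}\mu_\ell=0$ for all $i$. It is nonzero, as $\ell_\infty$ divides no $a_i$. Let $\mu_1,\dots,\mu_n$ be the list obtained by writing twice each vector of a basis of $W$. Let $U$ be the disjoint union of sets $U_{\beta,i}$ of size $N(nr,k)$, for $1\leq\beta\leq n$ and $1\leq i\leq r$. We now choose three kinds of silent primes, all distinct and outside $\Sigma$.

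\paragraph{The prime $q_0$.} We take it to be a square modulo every prime of $\Sigma$.

\paragraph{The pairs.} Take a large finite set $\Pi_0$ of silent primes which are squares modulo each other and modulo every prime of $\Sigma$, and non-squares modulo $q_0$. For $p\in\Pi_0$, choose $\sigma_p$ with $\chi_p(\sigma_p)=-1$. Fix lifts $\tilde\sigma_v$ in the free group attached to $S\cup\Sigma\cup\{q_0\}\cup\Pi_0$.

Consider the triples $(v,g,J)$ with $v\in S\cup\Sigma\cup\Pi_0$, $g\in\Sigma\cup\Pi_0$, $J\subseteq\Pi_0$ and $|J|<k$. Such a triple involves a set $Y$ of at most $k+1$ primes of $\Pi_0$. Its \emph{pattern} is obtained by replacing each prime of $Y$ by its rank in $Y$. Colour $Y$ by the function which sends the pattern of a triple involving exactly $Y$ to the parity of $c_J(\tilde\sigma_v,g)$. The number of colours does not depend on $\Pi_0$. By Ramsey's Theorem, if $\Pi_0$ is large enough, it has a subset $\Pi$ of size $2|U|$ on which this parity depends only on the pattern.

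Cut $\Pi$ into pairs $\{p_u,p_u'\}$ of consecutive elements, indexed by $u\in U$. Put $T=S\cup\Sigma\cup\{q_0\}\cup\Pi$, and project the lifts $\tilde\sigma_v$ to $\cF_T$.

\paragraph{The primes $b_\beta$.} For $1\leq\beta\leq n$, form the following element of $\cF_T$, with any order inside each product:
\begin{equation}\label{word}
\omega_\beta=\prod_{i=1}^r\ \prod_{u\in U_{\beta,i}}[\tau_{p_u},\tau_{s_i}]\ \cdot\prod_{\ell\in\Sigma,\ \mu_{\beta,\ell}=1}\tau_\ell .
\end{equation}
It acts trivially on $K_S$. Apply Lemma~\ref{cheb} to the fixed field of $\pi(\mathcal N_T)$. We get a set of positive density of silent primes $b\notin T$ whose Frobenius in $G_T$, for a suitable embedding, lies in $\pi(\omega_\beta\mathcal N_T)$. Choose $b_\beta$ in this set. Then $b_\beta$ is a square modulo the primes of $\Pi$, and $\leg{b_\beta}\ell=(-1)^{\mu_{\beta,\ell}}$ for $\ell\in\Sigma$.

\medskip
Put $\cB=\{b_1,\dots,b_n\}$ and $T'=T\cup\cB$. For $\eps\in\{0,1\}^U$, set
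$$m_\eps=q_0\,b_1\cdots b_n\prod_{u\in U}(p_up_u')^{\eps_u},\qquad\chi^\eps=\chi_{D_0m_\eps}.$$
Each $m_\eps$ satisfies part (i) of Theorem~\ref{lifting}, because the vectors $\mu_\beta$ come in equal pairs.

For $b\in\cB$, the value $\chi^\eps(\sigma_b)$ does not depend on $\eps$. We make it equal to $1$, replacing $\sigma_b$ by $\sigma_b\tau_b$ if necessary. We then have
\begin{equation}\label{frob}
\chi^\eps(\sigma_p)=1\qquad\text{for all }p\mid D_0m_\eps\text{ outside }S\cup\{q_0\}.
\end{equation}
For $p\in\Sigma$, this holds because $m_\eps$ is a square modulo $p$. For $p\in\Pi$, exactly two factors of $\chi^\eps$, namely $\chi_{q_0}$ and $\chi_p$, are non-trivial on $\sigma_p$.

Finally, we use \eqref{fibre} to choose the lifts in $\cF_{T'}$. For $v\in T$, we require $\tilde\sigma_v$ to project to the lift already chosen in $\cF_T$. We require $\tilde\sigma_{b_\beta}$ to project into $\omega_\beta\mathcal N_T$.

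\subsection{Solving the local conditions}

Write $\eps_g=\eps_u$ if $g\in\{p_u,p_u'\}$, and $\eps_g=1$ for every other place $g$. Let $v\in S\cup\Sigma\cup\Pi$ and $g\in\Sigma\cup\Pi\cup\cB$. Define $A_{v,g}\in R$ by
$$A_{v,g}(\eps)=\sum_{J\subseteq\supp\chi^{\eps'}}2^{|J|}c_J(\tilde\sigma_v,g),$$
where $\eps'$ is obtained from $\eps$ by setting to $1$ the coordinates of the pairs which contain $v$ or $g$. The residue $M_{v,g}\in\F_2$ of $A_{v,g}$ modulo $\mathfrak m$ is given by $(-1)^{M_{v,g}}=\chi_{g^*}(\sigma_v)$.

\begin{lem}\label{constant}
If $g\notin\cB$, then $A_{v,g}\equiv M_{v,g}\pmod{2R}$.
\end{lem}

\begin{proof}
A set $J$ which occurs for some $\eps$ contributes $2^{|J|}c_J(\tilde\sigma_v,g)\prod_{u\in V}\eps_u$. Here $V$ is the set of pairs which meet $J$ and contain neither $v$ nor $g$. This contribution lies in $2R$ if $|J|>|V|$, and it vanishes if $|J|\geq k$.

There remain the sets $J$ made of exactly one prime from each pair of $V$, with $|V|<k$. For a given $V$, these $2^{|V|}$ sets yield the same pattern, since the pairs are formed of consecutive elements of $\Pi$. If $V\neq\emptyset$, the sum of their coefficients is therefore even. Only $J=\emptyset$ is left.
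\end{proof}

\begin{lem}\label{onto}
The columns of the matrix $(M_{v,g})$ span $\F_2^{S\cup\Sigma\cup\Pi}$.
\end{lem}

\begin{proof}
The columns indexed by $\Pi$ form the standard basis of $\F_2^\Pi$. Those indexed by $\cB$ span $W\subseteq\F_2^\Sigma$. The quotient by these columns is identified with $\F_2^S\times\F_2^r$ by
$$y\longmapsto\Big((y_v)_{v\in S},\ \big(\textstyle\sum_{\ell\mid a_i}y_\ell\big)_i\Big).$$
Let $g\in\Sigma$. We use \eqref{kernel} and the reciprocity law $\leg{g^*}\ell=\leg\ell g$. If $g\nmid a_i$, then $\prod_{\ell\mid a_i}\chi_{g^*}(\sigma_\ell)=\leg{a_i}g=1$. If $g=s_i$, then $\chi_{g^*}(\sigma_g)=\chi_{a_i/g^*}(\sigma_g)$, whence
$$\prod_{\ell\mid a_i}\chi_{g^*}(\sigma_\ell)=\leg{a_i/g}g\leg{a_i/g^*}g=\leg{-1}g=-1 .$$
So the column $\ell_v$ maps to $(e_v,0)$, and the column $s_i$ maps to a vector of the form $(\ast,e_i)$. These vectors span the quotient.
\end{proof}

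\begin{proof}[Proof of Theorem~\ref{lifting}]
Fix $i$. We introduce unknowns $z_g\in R$, for $g\in\Sigma\cup\Pi\cup\cB$, and set
$$t_g=\mathbf 1_{g\mid a_i}+2\eps_gz_g\in R .$$
For all other $g\in\cG_{T'}$, set $t_g=0$. Let $\psi_{i,\eps}$ be the $\chi^\eps$-cocycle on $\cF_{T'}$ which takes the value $t_g(\eps)$ on $\tau_g$. It satisfies condition (i) of Lemma~\ref{koch} for $D=D_0m_\eps$, and $(-1)^{\psi_{i,\eps}}=\chi_{a_i}$.

We first treat the places $v\in S\cup\Sigma\cup\Pi$. For them $\chi_{a_i}(\sigma_v)=1$, so Lemma~\ref{constant} gives $\sum_{g\mid a_i}A_{v,g}=2h_v$ with $h_v\in R$. Put $A'_{v,g}=\eps_gA_{v,g}$ if $g\neq v$, and $A'_{v,v}=A_{v,v}$. By \eqref{fox}, whenever $\eps_v=1$ we have
$$\psi_{i,\eps}(\tilde\sigma_v)=2\Big(h_v+\sum_gA'_{v,g}z_g\Big)(\eps).$$
If $g\in\Pi$ and $g\neq v$, then $M_{v,g}=0$. Hence $A_{v,g}\in2R$ by Lemma~\ref{constant}, and $A'_{v,g}\in\mathfrak m$. In all other cases $A'_{v,g}=A_{v,g}$. Thus $A'$ has entries in $R$, and it reduces to $M$. By Lemma~\ref{onto} and Nakayama's Lemma, we can choose the $z_g$ such that $A'z=-h$. Then $\psi_{i,\eps}(\tilde\sigma_v)=0$ for all $\eps$ and all $v\in S\cup\Sigma\cup\Pi$ with $\eps_v=1$.

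We now treat $b_\beta$. Expand $\psi_{i,\eps}(\tilde\sigma_{b_\beta})$ by \eqref{fox}, as a function of $\eps$. The terms with $g\in\cB$ lie in $2R$, because $t_g=2z_g$. So do the terms for which $J$ meets $\cB$, because $|J|$ then exceeds the number of pairs which meet $J$. By our choice of $\tilde\sigma_{b_\beta}$, the other terms add up to $\psi_{i,\eps}(\omega_\beta)$, where the word \eqref{word} is read in $\cF_{T'}$.

Every $\chi$-cocycle satisfies $\psi([g,h])=(1-\chi(h))\psi(g)+(\chi(g)-1)\psi(h)$. Hence, with signs independent of $\eps$,
$$\psi_{i,\eps}(\omega_\beta)=\sum_{j=1}^r\ \sum_{u\in U_{\beta,j}}\big(2t_{p_u}-2\eps_ut_{s_j}\big)+\sum_{\mu_{\beta,\ell}=1}\pm t_\ell .$$
Modulo $2R$, we have $2t_{p_u}\equiv0$ and $t_{s_j}\equiv\delta_{ij}$, and the last sum vanishes because $\mu_\beta\in W$. Therefore there is $\varphi_{\beta,i}\in R$ such that
$$\psi_{i,\eps}(\tilde\sigma_{b_\beta})=2\Big(\varphi_{\beta,i}(\eps)-\sum_{u\in U_{\beta,i}}\eps_u\Big).$$

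Do this for every $i$. Lemma~\ref{fixed} provides one $\eps$ for which these $nr$ quantities all vanish. In view of \eqref{frob}, Lemma~\ref{koch} applies to each $\psi_{i,\eps}$. So $m=m_\eps$ has the required properties, with $m_i=1$.

To count such integers, fix $q_0$, $\Pi$ and $b_1,\dots,b_{n-1}$, and let $b_n$ vary in its set of positive density. The vector $\eps$ may depend on $b_n$, but $m_\eps/b_n$ stays bounded. Distinct primes $b_n$ give distinct integers $m_\eps$, so we obtain $\gg Z/\log Z$ of them up to $Z$.
\end{proof}

\section{Specializations of large order in real quadratic fields}\label{secspec}

\subsection{Selmer groups and root numbers of twists}

In this Subsection and the next one, $f$ is irreducible. We keep the notations $L$ and $\lambda$ of Section~\ref{secgenus}. Let $\Sel(D)\subseteq H^1(\Q,E[2])$ be the $2$-Selmer group of $E^{(D)}$. We quote two results.

\begin{theo}\label{input}
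Let $D$ be a square-free integer.
\begin{enumerate}[label=(\roman*)]
\item \textup{(\cite{Cas,Mon})} We have $(-1)^{\dim\Sel(D)}=w(E^{(D)})$.
\item \textup{(\cite[Theorem~1.1]{OAIa})} If $\dim\Sel(D)=1$, then $E^{(D)}(\Q)$ has rank $1$.
\end{enumerate}
\end{theo}

The cited parity and converse theorems concern the corank of the $2^\infty$-Selmer group. Since $E(\Q)[2]=0$, Cassels' pairing shows that $\dim\Sel(D)$ exceeds this corank by a non-negative even integer, which gives the statements above.

The following facts are standard; see \cite[\S2]{MR}. The local condition $W_v(D)\subseteq H^1(\Q_v,E[2])$ which defines $\Sel(D)$ is its own orthogonal complement for the Tate pairing. It depends only on the class of $D$ in $\Q_v^\times/\Q_v^{\times2}$. For $p\notin S$:
\begin{itemize}
\item if $p\nmid D$, then $W_p(D)$ is the unramified subgroup;
\item if $p\mid D$, then $W_p(D)$ meets the unramified subgroup trivially;
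\item if $p$ is inert in $L$, then $H^1(\Q_p,E[2])=0$.
\end{itemize}

For $p\notin S$, the local root number of $E^{(D)}$ is $(-1,D)_p$ \cite{Roh}. By the product formula,
\begin{equation}\label{root}
w(E^{(D)})=\prod_{v\in S}w_v(E^{(D)})\,(-1,D)_v .
\end{equation}
This depends only on the square classes of $D$ at the places of $S$.

The next Lemma shrinks a Selmer group while keeping one class. This technique goes back to Swinnerton-Dyer; compare \cite{MR,HS}.

\begin{lem}\label{shrink}
Let $x_0\in\Q$ be such that $\xi=\lambda(x_0)$ is non-trivial. If $f$ has three real roots, assume that $x_0$ lies between the smallest and the largest. Let $D_1$ be the square-free integer in $f(x_0)\Q^{\times2}$, and assume that $w(E^{(D_1)})=-1$. Then $D_1$ has a square-free multiple $D_0$ such that $\Sel(D_0)=\langle\xi\rangle$ and $D_0/D_1$ is a square at every place of $S$.
\end{lem}

\begin{proof}
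We start from $D=D_1$, for which $\Sel(D)$ contains $\xi$ and has odd dimension. Assuming that this dimension is at least $3$, we lower it by $2$ while keeping $\xi$.

Let $\EE$ be the field of Galois endomorphisms of $E[2]$. It is $\F_4$ if $L$ is cyclic, and $\F_2$ otherwise. We claim that $\Sel(D)\cap\EE\xi=\langle\xi\rangle$. If $L$ is cyclic, it is totally real, and $\xi$ is non-trivial in $H^1(\R,E[2])$ by the assumption on $x_0$. So $\EE\xi$ injects into $H^1(\R,E[2])$, while $W_\infty(D)$ has order $2$. This proves the claim.

Hence the image of $\Sel(D)$ modulo $\EE\xi$ contains two $\F_2$-independent classes. They are either $\EE$-independent, or they span a line over $\EE=\F_4$. In both cases there is an $\EE$-linear map $\phi\colon\EE\cdot\Sel(D)\to E[2]$ with $\phi(\xi)=0$ and $\phi(\Sel(D))=E[2]$.

Let $K$ be generated over $K_S$ by the roots of $f$ and the square roots of the primes dividing $D$. The group $\Gal(K/\Q)$ has a normal subgroup of order $3$ without nonzero invariants in $E[2]$. So $H^1(K/\Q,E[2])=0$, and restriction embeds $H^1(\Q,E[2])$ in $\Hom(\Gal(\overline\Q/K),E[2])$. An $\EE$-basis of $\EE\cdot\Sel(D)$ thus gives a map $\Gal(\overline\Q/K)\to E[2]^s$. It is surjective: its image is a Galois submodule, and any proper submodule satisfies a non-trivial $\EE$-linear relation.

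By Chebotarev's Density Theorem, $\phi$ is therefore the evaluation at a Frobenius element of some prime $\ell\notin S$, with $\ell\nmid D$, which splits completely in $K$. This prime is a square at $S$ and at the primes dividing $D$. So $W_v(D\ell)=W_v(D)$ for all $v\neq\ell$, and $\Sel(D)$ maps onto the unramified subgroup at $\ell$.

Let $\zeta\in\Sel(D\ell)$. By global reciprocity, its localization at $\ell$ is orthogonal to that of $\Sel(D)$. It is thus unramified, and hence zero. It follows that $\Sel(D\ell)=\Sel(D)\cap\ker\phi$. This group contains $\xi$, and it has codimension $2$ in $\Sel(D)$.
\end{proof}

\subsection{The case when $f$ is irreducible}

\begin{proof}[Proof of Theorem~\ref{irred}]
The torsion subgroup of $E(\Q)$ has odd order. Let $Q_1,\dots,Q_r$ be a basis of $E(\Q)$ modulo torsion. By $2$-descent, the elements $x_{Q_j}-\theta$ are independent in $L^\times/L^{\times2}$. As in \cite{Dal}, we apply Chebotarev's Density Theorem to the primes of degree $1$ of $L$. This gives distinct primes $q_1,\dots,q_r\notin S$, and roots $\rho_i$ of $f$ modulo $q_i$, such that each $x_{Q_j}-\rho_i$ is a $q_i$-adic unit and
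\begin{equation}\label{dual}
\leg{x_{Q_j}-\rho_i}{q_i}=(-1)^{\delta_{ij}} .
\end{equation}

By Dirichlet's Theorem, we can choose further distinct primes $s_i,s_i',\ell_v$ outside $S$ as follows. We take $s_i\equiv3\pmod4$, and $s_i'$ such that $a_i=q_is_is_i'$ is a square at every place of $S$. For $v\in S$, we take $\ell_v$ with the local behaviour required in Definition~\ref{admissible}.

By weak approximation, there is $x_0\in\Q$ such that:
\begin{itemize}
\item $f(x_0)/d$ is a square at every prime $p\in S$ (take $x_0\in d\Q_p^{\times2}$ of very negative valuation);
\item $f(x_0)$ has the sign of $d$, and $x_0$ lies between the extreme roots of $f$ if all three are real;
\item $x_0\equiv\rho_i\pmod{q_i}$ and $\nu_{q_i}(f(x_0))=1$ for all $i$;
\item $x_0$ has valuation $-1$ at each of the primes $s_i$, $s_i'$ and $\ell_v$.
\end{itemize}
The class $\xi=\lambda(x_0)$ is non-trivial, by Lemma~\ref{local} at $q_1$. In view of \eqref{root}, Lemma~\ref{shrink} applies. It gives $D_0$ such that $\Sel(D_0)=\langle\xi\rangle$ and $(D_0;a_1,\dots,a_r)$ is admissible.

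Let $m$, $m_i$ and $\psi_i$ be given by Theorem~\ref{lifting}, and put $D=D_0m$. There are $\gg Z/\log Z$ such $D$ with $|D|\leq Z$, and they satisfy (i). The primes dividing $m$ are inert in $L$, and $m$ is a square at $S$ and at the primes dividing $D_0$. So $D$ and $D_0$ define the same local conditions, and $\Sel(D)=\langle\xi\rangle$. By Theorem~\ref{input}, the class $\xi$ comes from $E^{(D)}(\Q)$. In other words, there is $x\in\Q$ with $f(x)\in D\Q^{\times2}$ and $\lambda(x)=\lambda(x_0)$.

By Lemma~\ref{local}, we have $x\equiv\rho_i\pmod{q_i}$, and $x$ has negative valuation at $s_i$ and $s_i'$. It also has negative valuation at the primes dividing $m$, since $f$ has no root modulo them. Proposition~\ref{genus}, Lemma~\ref{local} and \eqref{dual} now give
$$\chi_{a_im_i}\big(\langle P_x,Q_j\rangle_S\big)=(-1)^{\delta_{ij}} .$$
So the matrix $\big(\psi_i(\langle P_x,Q_j\rangle_S)\big)_{i,j}$ is the identity modulo $2$, and it is invertible over $\Lambda$. The composite map
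$$E(\Q)/2^kE(\Q)\longrightarrow\cl_S\big(\Q(\sqrt D)\big)\otimes\Lambda\xrightarrow{\ (\psi_i)\ }\Lambda^r$$
is therefore an isomorphism, which proves (ii).
\end{proof}

\subsection{The case when $f$ is reducible}

There are no silent primes in this case. Instead, the rational root of $f$ provides a family of fields with a small unit. Dirichlet's approximation theorem then allows us to adapt Soleng's argument.

After an integral translation, $f=X(X^2+AX+B)$ with $B(A^2-4B)\neq0$. For a large positive integer $t$, put
$$n=n(t)=B^2t^2-A,\qquad h=Bnt^2 .$$
Then $f(n)=Bn(h+1)>0$ and $t^2f(n)=h(h+1)$. Hence
$$\eta=|2h+1|+2t\sqrt{f(n)}$$
is a unit of norm $1$ in the real quadratic field $F=\Q(\sqrt{f(n)})$, and $1<\eta\ll n^2$.

\begin{lem}\label{squarefree}
The set $\mathcal T$ of large integers $t$ such that $\sqf(f(n))\geq n^{10/9}$ has positive lower density. If $A\neq0$, it has density $1$.
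\end{lem}

\begin{proof}
Since $Bn$ and $h+1$ are coprime, $\sqf(f(n))\gg\sqf(n)\sqf(h+1)$.

Assume that $A\neq0$, and consider the integers $t\in[Z,2Z]$. Recall that for a fixed $C\neq0$, the equation $z^2-ey^2=C$ has $O(\log Z)$ integer solutions with $|z|\leq Z^3$, uniformly in the integer $e\neq0$.

Write $n=ey^2$ with $e$ square-free and $y>0$. For any $\delta>0$, the congruence $B^2t^2\equiv A\pmod{y^2}$ has $O(y^\delta)$ solutions. So the range $Z^{1/4}\leq y\leq Z^{2/3}$ accounts for $O(Z^{3/4+\delta})$ values of $t$. If $y>Z^{2/3}$, then $e\ll Z^{2/3}$ and $(Bt)^2-ey^2=A$, which accounts for $O(Z^{2/3}\log Z)$ values.

Next, if $h+1=ey^2$, then
$$(2B^2t^2-A)^2-4Bey^2=A^2-4B .$$
So $\sqf(h+1)\leq Z^{3/4}$ for only $O(Z^{3/4}\log Z)$ values of $t$. Outside these exceptions, $\sqf(f(n))\gg Z^{3/2}Z^{3/4}\gg n^{9/8}$.

If $A=0$, then $h+1=B^3t^4+1$. A separable integer polynomial of degree $4$ with no fixed square divisor takes square-free values on a set of positive density, by \cite[Theorem~1.1]{OAIb} and its corollary on separable products. On this set $\sqf(f(n))\gg n^2$.
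\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
It is enough to show that if $I$ has infinite order, then $I_n$ is non-trivial for all large $t\in\mathcal T$. Indeed, this can then be applied to each power of $I$.

Let $\mathcal A=\Z[X,Y]/\langle Y^2-f(X)\rangle$, and denote conjugation by a bar. On the generic fibre, $I$ is the class of the maximal ideal $\mathfrak m_Q$ of some point $Q\in E(\Q)$ of infinite order. For $1\leq j\leq40$, choose an invertible ideal $\mathfrak J_j\subseteq\mathcal A$ in the class $I^j$ whose generic fibre is $\mathfrak m_{jQ}$. Then $\mathfrak J_j=g_j\mathfrak J_1^j$ for some $g_j\in\Q(E)^\times$. The ideals $\mathfrak m_{jQ}$ and $\mathfrak m_{-jQ}$ are coprime, and their product is generated by $X-x_{jQ}$. So there is an integer $c\geq1$ such that
$$c\in\mathfrak J_j+\overline{\mathfrak J}_j,\qquad c(X-x_{jQ})\mathcal A\subseteq\mathfrak J_j\overline{\mathfrak J}_j\subseteq c^{-1}(X-x_{jQ})\mathcal A .$$

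Let $\mathfrak a_j\subseteq\cO_F$ be the ideal generated by the values of $\mathfrak J_j$ at $P_n$. For large $n$, it has norm $\asymp n$, and it differs from $\overline{\mathfrak a}_j$, since otherwise it would contain $c$. Moreover $\mathfrak a_j=g_j(P_n)\mathfrak a_1^j$. The rational function $P\mapsto g_j(P)/g_j(-P)$ takes the value $\pm1$ at $O$, so $|g_j(P_n)/\overline{g_j(P_n)}|$ tends to $1$.

Suppose that $\mathfrak a_1=\alpha\cO_F$. By Dirichlet's approximation theorem, there are integers $1\leq j\leq40$ and $l$ such that
$$\big|\,j\log|\alpha/\overline\alpha|+2l\log\eta\,\big|\leq\frac{2\log\eta}{40}.$$
The generator $\beta=g_j(P_n)\alpha^j\eta^l$ of $\mathfrak a_j$ then satisfies $|\beta\overline\beta|\ll n$ and $|\beta/\overline\beta|^{\pm1}\ll n^{1/10}$. It is an algebraic integer different from its conjugate. Hence
$$n^{10/9}\leq\disc(F)\leq(\beta-\overline\beta)^2\ll n^{11/10},$$
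which is impossible for large $n$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
If $f$ is reducible, apply Theorem~\ref{red}. Assume that $f$ is irreducible, and let $Q\in E(\Q)$ correspond to $I$. The image of $I_x$ in the $S$-class group is $\langle P_x,Q\rangle_S$, up to inversion. Since $Q$ has infinite order, $Q\notin2^{k_0}E(\Q)$ for some $k_0$. For every $k\geq k_0$, Theorem~\ref{irred} with $d>0$ gives a real quadratic specialization of order greater than $2^{k-k_0}$.

Finally, suppose that $\nu_p(j(E))<0$ for some prime $p$. Over $\Q_p$, the curve $E$ is the twist of a Tate curve by some $e\in\Q_p^\times$. By \cite{Roh}, $w_p(E^{(D)})$ equals $-1$ if $De$ is a square in $\Q_p$, and $(-1,De)_p$ otherwise. The factor at $p$ in \eqref{root} is accordingly $-(-1,e)_p$ or $(-1,e)_p$, so it takes both values. By weak approximation, $w(E^{(d)})=-1$ for some $d>0$.
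\end{proof}

\begin{ex}
Take $f=X^3-X+9$ and $I=\langle X,Y-3\rangle$, the example studied in \cite{Dal}. The point $(0,3)$ has infinite order, since its double has abscissa $1/36$, and $j(E)=-6912/2183$. Genus Theory detects the odd powers of $I$. By Theorems~\ref{main} and~\ref{irred}, every nonzero power of $I$ has a non-trivial specialization in $\gg Z/\log Z$ real quadratic fields of discriminant at most $Z$.
\end{ex}

\end{document}
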